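\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Aut{{\rm Aut}}
\def\Sym{{\rm Sym}}
\def\GL{{\rm GL}}
\newcommand{\FF}{\mathbb{F}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[$2$-arc-transitive graphs]{On the valency of $2$-arc-transitive graphs of order $kp^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morgan, Swartz and Verret found functions $c$ and $g$ such that a
$2$-arc-transitive graph of valency $d>g(n)$ can have order $kp^n$, with $p$
prime, only when $p\leq kc(d)$. We give a short proof of their theorem, in
which the case analysis of $2$-transitive groups is replaced by an averaging
argument. The proof gives $g(n)=n+1$, which is best possible.
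\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are assumed to be finite, simple, undirected and connected.
By a \emph{$2$-arc} we mean a sequence $(u,v,w)$ of vertices in which $u$ and
$w$ are distinct neighbours of $v$. A graph is \emph{$2$-arc-transitive} if each
of its $2$-arcs can be mapped to any other by an automorphism.

Fix a positive integer $k$ and a valency $d$, and let $p$ range over the primes.
Conder, Li and Poto\v{c}nik~\cite[Theorem~1]{CLP} showed that the number of
$d$-valent $2$-arc-transitive graphs of order $kp$ is finite when $d\geq 3$, and
that the same holds for order $kp^2$ when $d\geq 4$. Morgan, Swartz and Verret
went on to treat all exponents.

\begin{theorem*}[{\cite[Theorem~1.1]{MSV}}]
There are functions $c,g:\mathbb N\to\mathbb N$ with the following property. Let
$k$, $n$ and $d$ be positive integers and let $p$ be a prime. If $d>g(n)$ and
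some $2$-arc-transitive graph has valency $d$ and order $kp^n$, then
$p\leq kc(d)$.
\end{theorem*}

Their proof embeds a vertex-stabiliser in $\GL(n,p)$ and then distinguishes
cases according to the $2$-transitive group that it induces on the neighbours of
the vertex. It draws on Jordan's theorem on finite linear groups, the work of
Huppert and Hering on $2$-transitive groups, a detailed study of one-dimensional
semilinear groups and a computer check. The resulting function $g$ satisfies
$g(n)\geq n!\,12^n$. We prove the theorem without any of these tools, and in the
following sharper form.

\begin{theorem}\label{main}
There is a function $c:\mathbb N\to\mathbb N$ with the following property. Let
$k$, $n$ and $d$ be positive integers and let $p$ be a prime. If $d>n+1$ and
some $2$-arc-transitive graph has valency $d$ and order $kp^n$, then
$p\leq kc(d)$.
\end{theorem}

Thus one may take $g(n)=n+1$. For $n=1$ and $n=2$, this gives exactly the
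conditions on $d$ in~\cite{CLP}, and no smaller value works for any $n$ (see
Remark~\ref{sharp}).

The idea is to place the whole graph in an affine space. When $p$ is large, the
vertices can be mapped equivariantly onto an affine space over $\FF_p$ of
positive dimension at most $n$ (Lemma~\ref{placement}). If $d>n+1$, then the
images of the neighbours of a vertex are affinely dependent, and
$2$-transitivity forces them to coincide (Lemma~\ref{collapse}). The entire graph
then collapses to at most two points, which is absurd. These steps are put
together in Section~\ref{sec:proof}.

The opening move, that a Sylow $p$-subgroup is normal when $p$ is large, is taken
from~\cite[Theorem~2]{CLP} and~\cite[Lemma~2.1]{MSV}, and the latter also passes
to the Frattini quotient. Like those papers, we use the Trofimov--Weiss bound on
vertex-stabilisers, which relies on the Classification of the Finite Simple
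Groups. It serves only to define $c$, which is the same function as
in~\cite{MSV}. Apart from this, we need only Sylow's theorem, the existence part
of the Schur--Zassenhaus theorem and the fact that the Frattini quotient of a
$p$-group is elementary abelian.

\section{Preliminaries}\label{sec:pre}

Groups are finite and act on the right. The stabiliser of a point $v$ in a group
$G$ is denoted by $G_v$, and the neighbourhood of a vertex $v$ in a graph
$\Gamma$ by $\Gamma(v)$. If $\Gamma$ is $2$-arc-transitive of valency at least
$2$ and $G=\Aut(\Gamma)$, then $G$ is transitive on the vertices and $G_v$ is
$2$-transitive on $\Gamma(v)$.

\begin{theorem}[Trofimov and Weiss]\label{TW}
For each $d\geq 3$, there is a positive integer $c(d)$ such that
$|\Aut(\Gamma)_v|\leq c(d)$ for every $2$-arc-transitive graph $\Gamma$ of
valency $d$ and every vertex $v$ of $\Gamma$.
\end{theorem}

The proof of this result is spread over several papers, including~\cite{TW};
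see~\cite[Theorem~6]{PSV} for the statement and a guide to the literature. (The
bound there is stated for arc-stabilisers and for each $2$-transitive group of
degree $d$ separately. We take the largest of these finitely many bounds and
multiply it by $d$.)

Let $W$ be a vector space over $\FF_p$. A map $W\to W$ is \emph{affine} if it is
a linear map followed by a translation. An affine map preserves every relation
$\sum a_ix_i=0$ in which the scalars $a_i$ sum to zero. It also commutes with
taking the average of $m$ vectors, provided that $p\nmid m$. We write $x\cdot g$
for the image of $x\in W$ under an element $g$ of a group $G$ acting on $W$ by
affine maps. If $G$ also acts on a set $\Omega$, then a map $f:\Omega\to W$ is
\emph{equivariant} if $f(u^g)=f(u)\cdot g$ for all $u\in\Omega$ and $g\in G$.

\subsection{An equivariant map}

Our first lemma is a finite analogue of the symmetric placements of periodic
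graphs in Euclidean space that are used in crystallography~\cite{DO,KS}.

\begin{lemma}\label{placement}
Let $G$ be a group acting transitively on a set $\Omega$ and let $v\in\Omega$.
Suppose that $G$ has a normal Sylow $p$-subgroup $P$ and that $p\nmid|G_v|$. Let
$W=P/\Phi(P)$ be the Frattini quotient of $P$, viewed as a vector space over
$\FF_p$. Then there is an action of $G$ on $W$ by affine maps, and an equivariant
surjection $f:\Omega\to W$.
\end{lemma}

\begin{proof}
By the Schur--Zassenhaus theorem~\cite[6.2.1]{Gor}, $P$ has a complement $H$ in
$G$. Conjugation gives a linear action $x\mapsto x^h$ of $H$ on $W$. Write
$\overline{y}$ for the image of $y\in P$ in $W$, and set
\[
x\cdot(hy)=x^h+\overline{y}\qquad(x\in W,\ h\in H,\ y\in P).
\]
Since $(hy)(h'y')=(hh')(y^{h'}y')$, this is an action of $G$ by affine maps. The
subgroup $P$ induces all the translations, so the action is transitive.

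As $p\nmid|G_v|$, we may form the average
\[
z=\frac{1}{|G_v|}\sum_{g\in G_v}0\cdot g,
\]
which is fixed by $G_v$. Hence $f(v^g)=z\cdot g$, for $g\in G$, is a well-defined
equivariant map. It is onto because $G$ is transitive on $W$.
\end{proof}

\subsection{Two-transitive actions}

The next lemma is a form of the classical fact that the deleted permutation
module of a $2$-transitive group is irreducible in coprime characteristic. We
prove it directly.

\begin{lemma}\label{collapse}
Let $A$ be a group of order coprime to $p$ that acts $2$-transitively on a set
$\Delta$ of size $d$, and by affine maps on a vector space $W$ over $\FF_p$. If
$d>\dim W+1$, then every equivariant map $f:\Delta\to W$ is constant.
\end{lemma}

\begin{proof}
Since $d(d-1)$ divides $|A|$, both $d$ and $d-1$ are invertible in $\FF_p$. The
$d$ vectors $(f(u),1)$ of $W\oplus\FF_p$, for $u\in\Delta$, are linearly
dependent. Thus there are scalars $a_u$, not all zero, with $\sum a_u=0$ and
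$\sum a_uf(u)=0$. After scaling, we have $a_w=1$ for some $w\in\Delta$. Applying
an element $h$ of $A_w$ to this relation gives
\[
f(w)+\sum_{u\neq w}a_uf(u^h)=0.
\]
Now average over $h\in A_w$. Put $s=\sum_{u\in\Delta}f(u)$. Since $A_w$ is
transitive on $\Delta\setminus\{w\}$, the average of $f(u^h)$ is
$(s-f(w))/(d-1)$ for every $u\neq w$. As $\sum_{u\neq w}a_u=-1$, we obtain
\[
f(w)=\frac{s-f(w)}{d-1},\qquad\text{that is,}\qquad f(w)=\frac{s}{d}.
\]
The average $s/d$ is fixed by $A$, so $f(w^h)=f(w)\cdot h=f(w)$ for all $h\in A$.
Since $A$ is transitive on $\Delta$, the map $f$ is constant.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The hypothesis $d>n+1$ implies that $d\geq 3$. Let $c(d)$ be as in
Theorem~\ref{TW} (and set $c(1)=c(2)=1$). Let $\Gamma$ be a $2$-arc-transitive
graph of valency $d$ and order $kp^n$, let $G=\Aut(\Gamma)$ and let $v$ be a
vertex. It is enough to show that $p\leq k|G_v|$, so suppose that $p>k|G_v|$.

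Since $|G|=kp^n|G_v|$, a Sylow $p$-subgroup $P$ of $G$ has order $p^n$ and index
less than $p$. By Sylow's theorem, $P$ is normal in $G$. Also $p\nmid|G_v|$, so
Lemma~\ref{placement} gives an equivariant surjection $f$ from the vertex set of
$\Gamma$ onto $W=P/\Phi(P)$, where $1\leq\dim W\leq n$.

For each vertex $u$, the group $G_u$ has order coprime to $p$ and is
$2$-transitive on $\Gamma(u)$. As $d>\dim W+1$, Lemma~\ref{collapse} shows that
$f$ is constant on $\Gamma(u)$. Hence the two ends of a walk of even length have
the same image under $f$. Since $\Gamma$ is connected, every vertex is joined by
such a walk either to $v$ or to one fixed neighbour of $v$. Thus $f$ takes at
most two values. On the other hand, $f$ is onto and
$|W|\geq p>|G_v|\geq d\geq 3$. This contradiction proves the theorem.\hfill\qed

\begin{remark}\label{sharp}
The theorem fails for $d=n+1$, whatever the value of $n\geq 1$. This is shown by
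the reductions modulo an odd prime $p$ of the well-known $n$-dimensional diamond
graph (see, for example,~\cite{Epp}). Let $e_1,\ldots,e_{n+1}$ be the standard
basis of $\FF_p^{n+1}$. Take as vertices the vectors with coordinate sum $0$ or
$1$, and join each vector $x$ of sum $0$ to $x+e_1,\ldots,x+e_{n+1}$. This graph
has order $2p^n$ and valency $n+1$. It is connected because the vectors $e_i-e_j$
generate the additive group of vectors of sum $0$. The translations by these
vectors and the map $x\mapsto e_1-x$ generate a vertex-transitive group of
automorphisms, while the coordinate permutations fix $0$ and induce $\Sym(n+1)$
on its neighbours. The graph is therefore $2$-arc-transitive, and $p$ can be
arbitrarily large.
\end{remark}

\end{document}
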